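\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\set}[2]{\left\{{#1}\mid{#2}\right\}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\half}{\tfrac{1}{2}}

\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}
\newtheorem{prop}{\sc Proposition}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{How small can the shadow of a convex symplectic ball be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that a symplectic diffeomorphism of $\R^{2n}$ maps the unit ball onto a convex set. Must the orthogonal projection of this set onto a complex subspace of real dimension $2k$ have at least the volume of the unit $2k$-ball? Abbondandolo and Matveyev showed that the answer is negative without convexity, and observed that with convexity a positive answer would follow from Viterbo's conjecture. We prove that the answer remains negative whenever $3\leq k\leq n-N$, where $N$ is an absolute constant. The convex set can be chosen $C^1$-close to the round ball, with curvatures pinched independently of the dimension, and the volume drops by a factor which is exponentially small in $\min\{k,n-k\}$. For $k\leq n/2$ this order is optimal.
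\end{abstract}

\centerline{\small Mathematics Subject Classification: 53D05, 52A40, 70H20.}

\medskip

\centerline{\small Keywords: non-squeezing theorem, convex body, Hamiltonian loop.}

\section*{Introduction}

We work in $\R^{2n}\cong\C^n$, with coordinates $z_j=p_j+iq_j$ and symplectic form
\[
\Omega=\sum_{j=1}^n dp_j\wedge dq_j .
\]
Let $B$ be the open unit ball, let $P$ be the orthogonal projector onto a complex subspace of real dimension $2k$, and let $\omega_{2k}=\pi^k/k!$ be the volume of $PB$. A.~Abbondandolo and R.~Matveyev \cite{am13} asked for which symplectic embeddings $\phi$ the shadow $P\phi(B)$ satisfies
\begin{equation}
\label{middle}
\vol_{2k}\bigl(P\phi(B)\bigr)\geq\omega_{2k}.
\end{equation}
This always holds for $k=1$, by Gromov's theorem \cite{gro85}, and for $k=n$, by Liouville's. In the intermediate dimensions they proved that (\ref{middle}) holds for linear maps and, building on constructions of L.~Guth \cite{gut08}, that a nonlinear map can make the left-hand side arbitrarily small. A second order expansion led them to conjecture that (\ref{middle}) holds near the linear maps.

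This conjecture has been confirmed. See \cite{rig15} for the analytic category, \cite{abhs18} for $k=2$, and \cite{ab23} for every $k$ and every $\phi$ which is $C^3$-close to a linear map. By \cite{abe23}, it is even enough that the domain $\phi(B)$ be $C^2$-close to $B$. Indeed, its shadow is then $C^2$-close to a ball, so the Gromov width of the shadow equals its cylindrical capacity, which is at least $\pi$.

Between these small perturbations and the embeddings of Guth lie the {\em convex symplectic balls}, that is, the convex sets of the form $\phi(B)$. As observed in \cite[Section 7]{am13} and again in \cite{ab23}, Viterbo's volume-capacity conjecture \cite{vit00} would give (\ref{middle}) for all of them. P.~Haim-Kislev and Y.~Ostrover \cite{hko24} disproved that conjecture, but this does not decide the question: One needs a convex body which violates Viterbo's inequality and is also the shadow of a convex symplectic ball. Our main result says that such bodies exist.

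\begin{thm}[Convex squeezing]
\label{main}
There are an integer $N\geq 1$ and a number $\Lambda>1$ with the following property. For every $\epsilon>0$ there is $c>0$ such that, whenever $3\leq k\leq n-N$, there exists a smooth symplectic diffeomorphism $\phi$ of $\R^{2n}$ for which:
\begin{enumerate}
\item $\phi(B)$ is convex, and the principal curvatures of its boundary lie in $[\Lambda^{-1},\Lambda]$;
\item $|\phi(z)-z|\leq\epsilon|z|$ for every $z\in\R^{2n}$;
\item $\vol_{2k}\bigl(P\phi(B)\bigr)\leq e^{-c\min\{k,n-k\}}\,\omega_{2k}$.
\end{enumerate}
\end{thm}

The theorem is sharp in two respects. First, (i), (ii) and interpolation show that the boundary of $\phi(B)$ can be made $C^{1,\alpha}$-close to the unit sphere for any $\alpha<1$, while $C^2$-closeness implies (\ref{middle}). Second, Viterbo's inequality holds up to a dimension-independent constant \cite{amo08}, so there is an absolute constant $C$ such that every convex symplectic ball satisfies
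\[
\vol_{2k}\bigl(P\phi(B)\bigr)\geq e^{-Ck}\,\omega_{2k}.
\]
Thus (iii) has the optimal order when $k\leq n/2$. On the other hand, we do not reach the whole range $2\leq k\leq n-1$: The cases $k=2$ and $n-N<k<n$ remain open, and we give no estimate for $N$.

We deduce Theorem \ref{main} from a statement about periodic Hamiltonians. A smooth function is {\em strongly convex} if its Hessian is everywhere positive definite. By a {\em convex loop} on $\R^{2m}$ we mean a smooth Hamiltonian $F:\R/\pi\Z\times\R^{2m}\rightarrow\R$ such that every $F_t$ is strongly convex, $F_t(z)=|z|^2$ outside a compact set, and the flow of $F$ is the identity at time $\pi$. If $m=2+N$ and $z=(x,y)\in\R^4\times\R^{2N}$, the {\em excess} of $F$ is
\[
\mathcal{E}(F):=\int_0^\pi\!\!\int_{\R^4}\Bigl(\min_y F_t(x,y)-|x|^2\Bigr)\,dx\,dt .
\]
The sublevels of $\min_yF_t$ are the shadows of the sublevels of $F_t$. So the excess is positive when these shadows are, on average, smaller than those of the round balls.

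\begin{thm}[A loop with positive excess]
\label{loop}
For some $N$ there is a smooth family $\{F^s\}_{s\in[0,1]}$ of convex loops on $\R^4\times\R^{2N}$, all equal to $|z|^2$ outside the same compact set, such that $F^0=|z|^2$ and $\mathcal{E}(F^1)>0$.
\end{thm}

The key observation is that a full turn is the product of two half turns. If the first is the half turn of a very thin ellipsoid, it supplies as much convexity in the position variables as we wish, and the Hamiltonian of the second needs to be convex only in the momenta. The latter property survives nonlinear changes of the position variables, and this allows us to bend the subspace which defines the shadow.

The bending is prescribed by a family of subsolutions of a Hamilton--Jacobi equation. We construct this family in Sections \ref{1sec} and \ref{2sec}, starting from an explicit system of four shears, and turn it into a Hamiltonian in Section \ref{3sec}. Theorem \ref{loop} is proved in Section \ref{4sec} and Theorem \ref{main} in Section \ref{5sec}.

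The proofs are self-contained and do not use the example of \cite{hko24}, but several of the tools are borrowed. The action in Section \ref{1sec} is Clarke's dual action \cite{cla79}, read as the action of a magnetic Lagrangian. The use of a family of subsolutions as coordinates in a larger flat space comes from the work of D.~Burago and S.~Ivanov on Finsler volumes \cite{bi02}. Perturbing a system through a complete solution of its Hamilton--Jacobi equation is their method of enveloping functions \cite{bi16}, see also \cite{che13}. The suspension of a Hamiltonian loop is classical (see \cite{pol01}, and \cite{edt22} for its use in building domains), and taking products to amplify a volume defect follows \cite{hko23,hko24}.

\paragraph{Conventions.}
Hamilton's equations are $\dot q=\partial_pH$, $\dot p=-\partial_qH$, so the flow of $\half|z|^2$ is $e^{it}$. If $\varphi_t$ and $\psi_t$ are generated by $H_t$ and $K_t$, then $\varphi_t\circ\psi_t$ is generated by $H_t+K_t\circ\varphi_t^{-1}$. We fix a smooth function $\chi:\R\rightarrow[0,1]$ which equals $1$ on $]-\infty,1]$ and $0$ on $[2,+\infty[$.

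\section{Four shears}
\label{1sec}

Let $h$ be the $1$-periodic function such that $h(s)=s(1-s)/2$ on $[0,1]$. It is Lipschitz, takes values in $[0,1/8]$ and is concave between consecutive integers. Moreover, $s^2/2+h(s)$ is convex, being the piecewise linear interpolation of $s^2/2$ at the integers. We set
\[
h_1=h_3:=h,\qquad h_2(s):=h\bigl(s+\tfrac14\bigr),\qquad h_4(s):=h\bigl(s+\half\bigr),
\]
and consider the plane
\[
\Pi:=\set{(a,\,a+b,\,b,\,b-a)}{a,b\in\R}\subset\R^4 .
\]

\begin{lem}
\label{saw}
For every $s\in\Pi$ we have $\sum_{j=1}^4h_j(s_j)\geq 11/64$.
\end{lem}

\begin{proof}
The lines on which one of the four summands vanishes cut the $(a,b)$-plane into bounded convex polygons, and the sum is concave on each of them. So its minimum is attained at a vertex. Modulo $\Z^2$, the vertices and the values of the sum are
\[
(0,0),\ (0,\half),\ (\half,0):\ \ \tfrac{7}{32};\qquad
(0,\tfrac34),\ (\tfrac34,0):\ \ \tfrac{3}{16};\qquad
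(\tfrac18,\tfrac58),\ (\tfrac58,\tfrac18):\ \ \tfrac{11}{64}. \qedhere
\]
\end{proof}

The whole construction rests on the inequality $11/64>1/6$, which allows us to fix a number $c_0$ with
\[
\frac{1}{24}<c_0<\frac{11}{256}.
\]

Let $J$ be the rotation of $\R^2$ by $\pi/2$ and put $q\wedge v:=Jq\cdot v$. Consider the vectors
\[
e_1=\sqrt3\,(1,1),\qquad e_2=\sqrt3\,(-1,0),\qquad e_3=\sqrt3\,(1,-1),\qquad e_4=\sqrt3\,(0,1).
\]
The polygonal path with edges $s_1e_1,\dots,s_4e_4$ is closed exactly when $s\in\Pi$, and in this case its signed area is
\begin{equation}
\label{area}
\half\bigl(s_1s_2\,e_1\wedge e_2+s_3s_4\,e_3\wedge e_4\bigr)=\tfrac32(a^2+b^2)=\half|s|^2 .
\end{equation}
For $t$ in the interval $I_j:=\,]j-1,j[$, $1\leq j\leq4$, we write a velocity as $v=s\,e_j+s^\perp Je_j$. Given a small $\delta>0$, we define
\[
Q_t(v):=\half(1+\delta^4)\,s^2+\half\delta^{-5}(s^\perp)^2,\qquad L_0(t,q,v):=Q_t(v)-\half\,q\wedge v .
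\]
In this section $C$ denotes constants which do not depend on $\delta$, and $\|\cdot\|$ is the norm of $L^2([0,4])$.

Let $p=\partial_vL_0$ be the momentum, and set $x:=(q,p)$ and $z:=p+\half Jq=\nabla Q_t(v)$. The extremals of $L_0$ are given by the continuous solutions $(q,z)$ of
\[
\dot q=\frac{z\cdot e_j}{1+\delta^4}\,e_j+\delta^5(z\cdot Je_j)\,Je_j,\qquad \dot z=J\dot q,\qquad t\in I_j .
\]
Let $\Phi_t$ be the linear symplectic map $x(0)\mapsto x(t)$. The above system makes sense also for $\delta=0$, and $\Phi_t$ differs from its limit by $O(\delta^4)$. For $\delta=0$ the vector $z$ undergoes four shears, and $s=z\cdot e_j$ is constant on $I_j$. If $\sqrt3\,z(0)=(z_1,z_2)$, the four values of $s$ form the vector
\[
(z_1+z_2,\ 2z_1+3z_2,\ z_1+2z_2,\ z_2),
\]
which belongs to $\Pi$. Hence, for every extremal with $|x(0)|\leq2\delta^{-3}$ there is $s^*\in\Pi$ such that
\begin{equation}
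\label{near}
|s(t)-s_j^*|\leq C\delta\qquad\forall t\in I_j .
\end{equation}

Given $\gamma\in H^1_0([0,4],\R^2)$, let $s,s^\perp$ be the components of $\dot\gamma$ and let $x=(\gamma,\partial_vL_0(t,\gamma,\dot\gamma))$. Let $\bar s_j$ be the mean of $s$ on $I_j$. We see $\bar s$ both as a vector in $\R^4$ and as a step function, and we set
\[
D(\gamma):=\tfrac14\delta^4\|s\|^2+\tfrac14\delta^{-5}\|s^\perp\|^2 .
\]

\begin{lem}
\label{coer}
If $\delta$ is small, every $\gamma\in H^1_0([0,4],\R^2)$ satisfies
\[
\mathrm{dist}(\bar s,\Pi)\leq C\|s^\perp\|,\qquad \|x\|^2\leq C\delta^{-5}D(\gamma),\qquad
\int_0^4L_0(t,\gamma,\dot\gamma)\,dt\geq\half\|s-\bar s\|^2+D(\gamma).
\]
\end{lem}

\begin{proof}
Since $\dot\gamma$ has zero integral, $|\sum_j\bar s_je_j|\leq C\|s^\perp\|$, which gives the first inequality. The second follows from $\|\gamma\|\leq C\|\dot\gamma\|$ and $\|z\|\leq C(\|s\|+\delta^{-5}\|s^\perp\|)$.

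Let $\hat s$ be the orthogonal projection of $\bar s$ onto $\Pi$. The path with velocity $(s-\bar s_j+\hat s_j)e_j$ on $I_j$ is closed, and by (\ref{area}) its signed area is $\half|\hat s|^2\leq\half|\bar s|^2$. Its velocity differs from $\dot\gamma$ by at most $C\|s^\perp\|$ in $L^2$. Therefore, for small $\delta$,
\[
\half\int_0^4\gamma\wedge\dot\gamma\,dt\leq\half|\bar s|^2+C\|s^\perp\|\bigl(\|s\|+\|s^\perp\|\bigr)\leq\half|\bar s|^2+D(\gamma).
\]
The third inequality follows, because $\int Q_t(\dot\gamma)\,dt=\half\|s-\bar s\|^2+\half|\bar s|^2+2D(\gamma)$.
\end{proof}

Fix $\alpha\in\,]0,1[$ so small that
\begin{equation}
\label{alpha}
(1-\alpha)^4\bigl(c_0-\tfrac1{24}\bigr)>\tfrac18\bigl((1+\alpha)^4-(1-\alpha)^4\bigr).
\end{equation}
Let $\psi:\R^4\rightarrow[0,1]$ be a smooth function which equals $1$ on the unit ball and vanishes outside the ball of radius $1+\alpha$. We perturb $L_0$ by the compactly supported function
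\[
\ell(t,q,v):=\psi\bigl(\delta^3\Phi_t^{-1}x\bigr)^2\,\bigl(h_j(s)-c_0\bigr),\qquad t\in I_j,\quad x=(q,\partial_vL_0(t,q,v)).
\]
Let $K_0$ and $K$ be the Legendre transforms in $v$ of $L_0$ and $L_0+\ell$. The function $K$ is convex in $p$, although $L_0+\ell$ need not be convex in $v$. If $p=\partial_vL_0(t,q,v)$, then
\begin{equation}
\label{diff}
(K-K_0)(t,q,p)=\sup_{v'\in\R^2}\bigl(-Q_t(v')-\ell(t,q,v+v')\bigr).
\end{equation}
In particular, $K-K_0$ has compact support and is uniformly continuous on each $I_j\times\R^4$. The next lemma says that the perturbation raises the Hamiltonian on average, without lowering the minimal action between any two points.

\begin{lem}
\label{gain}
If $\delta$ is small, then:
\begin{enumerate}
\item for every extremal $\gamma_0$ of $L_0$ and every $\gamma\in H^1_0([0,4],\R^2)$,
\[
\int_0^4\bigl(L_0(t,\gamma,\dot\gamma)+\ell(t,\gamma_0+\gamma,\dot\gamma_0+\dot\gamma)\bigr)\,dt\geq0;
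\]
\item $\int_0^4\int_{\R^4}(K-K_0)\,dx\,dt>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $\psi(\delta^3\Phi_t^{-1}x)$ has a constant value $\psi_0$ along $\gamma_0$. Let $\psi_1(t)$ be its value along $\gamma_0+\gamma$. By Lemma \ref{coer},
\[
\|\psi_1-\psi_0\|^2\leq C\delta^6\|x\|^2\leq C\delta D(\gamma).
\]
Define $c_1>0$ by $8c_1=11/64-4c_0$, and let $s_0$ be the first component of $\dot\gamma_0$. Since $|\psi_1^2-\psi_0^2|\leq c_1\psi_0^2+C|\psi_1-\psi_0|^2$ and $|h_j-c_0|\leq1$, the integral in (i) is at least
\begin{equation}
\label{low}
\half\|s-\bar s\|^2+(1-C\delta)D(\gamma)+\psi_0^2\Bigl(\sum_{j=1}^4\int_{I_j}h_j(s_0+s)\,dt-4c_0-4c_1\Bigr).
\end{equation}
If $\psi_0=0$ we are done. Otherwise (\ref{near}) applies to $\gamma_0$, and we may replace $s_0$ by $s_j^*$ at the price of an error $C\delta\psi_0^2$. The function $s\mapsto\half(s-\bar s_j)^2+\psi_0^2h_j(s_j^*+s)$ is convex. By Jensen's inequality and Lemmata \ref{saw} and \ref{coer},
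\[
\half\|s-\bar s\|^2+\psi_0^2\sum_j\int_{I_j}h_j(s_j^*+s)\,dt\geq\psi_0^2\sum_jh_j(s_j^*+\bar s_j)\geq\psi_0^2\Bigl(\frac{11}{64}-C\|s^\perp\|\Bigr).
\]
Since $C\|s^\perp\|\leq c_1+C'\delta^5D(\gamma)$, the quantity (\ref{low}) is at least $(1-C\delta)D(\gamma)+\psi_0^2(3c_1-C\delta)$, which is non-negative for small $\delta$.

\medskip

\noindent(ii) Set $r:=\delta^3|\Phi_t^{-1}x|$. The choice $v'=0$ in (\ref{diff}) shows that $K-K_0\geq-1/8$ everywhere, and that $K-K_0\geq0$ where $r\geq1+\alpha$. Where $r\leq1-\alpha$ we choose $v'=d\,e_j$, where $s+d$ is the zero of $h_j$ nearest to $s$. This changes the momentum by at most $C$, so the cut-off function still equals $1$ at the new point and
\[
K-K_0\geq c_0-\half(1+\delta^4)\,d^2 .
\]
Here $d^2$ is a $1$-periodic function of $s$ with mean $1/12$, and $s$ is a linear function of $\Phi_t^{-1}x$ whose norm is bounded away from zero. So the mean of $d^2$ on the ellipsoid $\{r\leq1-\alpha\}$ tends to $1/12$ as $\delta\rightarrow0$, uniformly in $t$. The claim follows from (\ref{alpha}).
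\end{proof}

From now on $\delta$ is fixed so that Lemmata \ref{coer} and \ref{gain} hold.

\section{Subsolutions of the Hamilton--Jacobi equation}
\label{2sec}

Let $\T$ be the quotient of $\R^2$ by a square lattice, and let $w=w(t,q,\xi)$ be a smooth function with compact support on $\R\times\T\times\R^2$. We denote by $K_w(t,q,\cdot)$ the largest convex function on $\R^2$ such that
\begin{equation}
\label{env}
\partial_tw(t,q,\xi)+K_w\bigl(t,q,\xi+\nabla_qw(t,q,\xi)\bigr)\leq\half|\xi|^2\qquad\forall\xi\in\R^2 .
\end{equation}
Suppose that $w=0$ for $|\xi|\geq R$ and that $|\partial_tw|,|\nabla_qw|\leq R$. Then there is $R'$, depending only on $R$, such that
\begin{equation}
\label{unif}
K_w=\half|p|^2\quad\mbox{for }|p|\geq R',\qquad\bigl|K_w-\half|p|^2\bigr|\leq R'\quad\mbox{everywhere}.
\end{equation}
Indeed, $K_w\leq\half|p|^2$ for $|p|\geq R$, and the affine function tangent to $\half|\cdot|^2$ at a distant point satisfies (\ref{env}). This gives the first assertion, and the second follows from it by convexity. We set
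\[
\mathcal{G}(w):=\frac{1}{\mathrm{area}(\T)}\int_{\R\times\T\times\R^2}\bigl(K_w-\half|p|^2\bigr)\,dt\,dq\,dp .
\]

\begin{prop}
\label{sub}
There are a torus $\T$, an integer $N$ and smooth compactly supported maps $\beta:\R^2\rightarrow\R^N$ and $\sigma:\R\times\T\rightarrow\R^N$ such that $w(t,q,\xi):=\beta(\xi)\cdot\sigma(t,q)$ satisfies $\mathcal{G}(w)>0$.
\end{prop}

\begin{proof}
{\em Step 1: Removing the magnetic term.} By Lemma \ref{coer}, the quadratic form $\int_0^4L_0$ is coercive on $H^1_0$. Hence, for large $\lambda$, the form $\frac\lambda2|\gamma(0)|^2+\int_0^4L_0$ is positive definite on the space of paths with $\gamma(4)=0$. Let $t\mapsto Y_ta$ be the extremal with $q(0)=a$ and $p(0)=\lambda a$. If $Y_\tau a=0$, the path which follows this extremal up to time $\tau$ and then rests at $0$ has action $-\frac\lambda2|a|^2$, so $a=0$. Thus every $Y_t$ is invertible.

At time $t$ these extremals fill the Lagrangian graph $p=S_tq$ of a symmetric matrix $S_t$. The function $\half S_tq\cdot q$ solves the Hamilton--Jacobi equation of $K_0$, and therefore
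\[
L_0(t,q,\dot q)=Q_t\bigl(\dot q-\dot Y_tY_t^{-1}q\bigr)+\frac{d}{dt}\bigl(\half S_tq\cdot q\bigr).
\]
We take $Y_t^{-1}q$ as new position variable and drop the total derivative. The corresponding change of variables in phase space is linear and symplectic, and by (\ref{diff}) it transforms $K-K_0$ by composition. So Lemma \ref{gain} remains true, and now $L_0=L_0(t,v)$ and $K_0=K_0(t,p)$ are uniformly positive definite quadratic forms.

For $t\in\,]4,5]$ we set $L_0=\half|v|^2$ and $\ell=0$. After a further linear change of $q$ we may assume that
\begin{equation}
\label{mean}
\int_0^5m_t(p)\,dt=0,\qquad\mbox{where }m_t(p):=K_0(t,p)-\half|p|^2 .
\end{equation}

\noindent{\em Step 2: Lipschitz subsolutions.} For $t\in[0,5]$ define
\[
u(t,q,\xi):=\inf\int_0^t\bigl((L_0+\ell)(\tau,\Gamma,\dot\Gamma)-\xi\cdot\dot\Gamma+K_0(\tau,\xi)\bigr)\,d\tau,
\]
the infimum being taken over all $H^1$ paths $\Gamma$ with $\Gamma(t)=q$. Let $\gamma_0$ be the extremal of $L_0$ with momentum $\xi$ such that $\gamma_0(t)=q$. Writing $\Gamma=\gamma_0+\gamma$, we get
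\begin{equation}
\label{value}
u(t,q,\xi)=\inf_{\gamma(t)=0}\int_0^t\bigl(L_0(\tau,\dot\gamma)+\ell(\tau,\gamma_0+\gamma,\dot\gamma_0+\dot\gamma)\bigr)\,d\tau .
\end{equation}

The function $u$ vanishes when $|q|+|\xi|$ is large. In this case $(\gamma_0,\dot\gamma_0)$ stays far from the support of $\ell$, so $\gamma=0$ gives $u\leq0$. If $\int L_0(\tau,\dot\gamma)\,d\tau\geq4\sup|\ell|$, the integral in (\ref{value}) is non-negative. Otherwise $\gamma$ is uniformly bounded, so wherever $\ell\neq0$ the vector $\dot\gamma$ is so large that $L_0(\tau,\dot\gamma)\geq\sup|\ell|$, and the integrand is non-negative.

Since $\ell$ is Lipschitz in $q$, (\ref{value}) shows that $u$ is Lipschitz in $q$, with some constant $C_1$. For bounded $\xi$, the integrand in the definition of $u$ is at least $C_1|\dot\Gamma|-C$, and it is at most $C$ when $\dot\Gamma=0$. Restricting and prolonging paths, we see that $u$ is Lipschitz in $t$ too, uniformly in $\xi$. Prolonging paths with an arbitrary constant velocity and taking the supremum over this velocity, we obtain for every $\xi$
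\begin{equation}
\label{hj}
\partial_tu+K(t,q,\xi+\nabla_qu)\leq K_0(t,\xi)\qquad\mbox{for almost every }(t,q).
\end{equation}

Moreover, $u\geq0$ for $t\geq4$. Indeed, on $[0,4]$ we can write $\gamma=\gamma_1+\gamma_2$, where $\gamma_1$ is an extremal and $\gamma_2\in H^1_0$. Then $\int_0^4L_0(\tau,\dot\gamma)\,d\tau\geq\int_0^4L_0(\tau,\dot\gamma_2)\,d\tau$, and Lemma \ref{gain} (i) applies to $\gamma_0+\gamma_1$ and $\gamma_2$. Since $K=K_0$ is convex for $t>4$, it follows that
\[
u_1:=\min\{1,5-t\}\,u
\]
also satisfies (\ref{hj}). This function vanishes at $t=0$ and $t=5$.

\medskip

\noindent{\em Step 3: Replacing $K_0$ by $\half|p|^2$.} Choose $R$ so that $|\nabla_qu_1|\leq R$, and so that $u_1$ and $K-K_0$ vanish when their second or third argument has norm at least $R$. Let $\chi_\mu(p):=\chi(\mu\log|p|)$. For small $\mu>0$ this function equals $1$ for $|p|\leq3R$, and $\half|p|^2+\chi_\mu m_t$ is convex, its Hessian being $(1-\chi_\mu)I+\chi_\mu D^2K_0+O(\mu)$. We define
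\[
K':=K-K_0+\half|p|^2+\chi_\mu m_t,\qquad u_2:=u_1-\chi_\mu(\xi)\int_0^tm_\tau(\xi)\,d\tau .
\]
The function $K'$ is convex in $p$, because it equals $K$ for $|p|\leq3R$ and $\half|p|^2+\chi_\mu m_t$ for $|p|\geq R$. Considering the cases $|\xi|\leq R$ and $|\xi|>R$ separately, we find
\begin{equation}
\label{hj2}
\partial_tu_2+K'(t,q,\xi+\nabla_qu_2)\leq\half|\xi|^2\qquad\mbox{for almost every }(t,q).
\end{equation}
By (\ref{mean}), $u_2$ vanishes at $t=0$ and $t=5$. We set $u_2=0$ and $K'=\half|p|^2$ for $t\notin[0,5]$. Both functions are independent of $q$ for $|q|\geq R$, so their restrictions to the square $[-2R,2R]^2$ define functions on $\T:=\R^2/4R\Z^2$. By (\ref{mean}) and Lemma \ref{gain} (ii),
\begin{equation}
\label{pos}
\int_{\R\times\T\times\R^2}\bigl(K'-\half|p|^2\bigr)\,dt\,dq\,dp>0 .
\end{equation}

\noindent{\em Step 4: Smoothing.} Let $\{\beta_i\}$ be a locally finite smooth partition of unity on $\R^2$, with $\beta_i$ supported in the ball of radius $\nu$ about a point $\xi_i$. Let $\sigma_i$ be the mollification of $u_2(\cdot,\cdot,\xi_i)$ at scale $\nu$. Only finitely many $\sigma_i$ are non-zero, so $w:=\sum_i\beta_i\sigma_i$ has the required form. Its support and its first derivatives in $(t,q)$ stay bounded as $\nu\rightarrow0$, so (\ref{unif}) holds with a fixed $R'$.

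If $\mathrm{dist}(t,\Z)>\nu$, then (\ref{hj2}), Jensen's inequality and the uniform continuity of $K'$ on bounded sets between integer times give
\[
\partial_tw+K'(t,q,\xi+\nabla_qw)\leq\half|\xi|^2+o(1)\qquad\mbox{as }\nu\rightarrow0,
\]
uniformly in all the variables. Hence $K_w\geq K'-o(1)$ for these values of $t$. By (\ref{unif}) and (\ref{pos}), $\mathcal{G}(w)>0$ when $\nu$ is small.
\end{proof}

\section{Adding variables}
\label{3sec}

Let $N$, $\beta$, $\sigma$ and $w$ be as in Proposition \ref{sub}, and set $m:=2+N$. On $\R^{2m}$ we use positions $\bq=(q,r)$ and momenta $\bp=(p,\rho)$, both in $\R^2\times\R^N$, so that $x=(q,p)$ and $y=(r,\rho)$. This section is devoted to the following result.

\begin{prop}
\label{ton}
There is a smooth family of Hamiltonians $H^s:\R\times\R^{2m}\rightarrow\R$, $s\in[0,1]$, with $H^0=\half|\bp|^2$, such that:
\begin{enumerate}
\item $H^s$ is strongly convex in $\bp$ and equals $\half|\bp|^2$ outside a fixed compact subset of $\R\times\R^{2m}$;
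\item along each orbit of $H^s$, the pair $(\bq-t\bp,\bp)$ has the same value for $t\ll0$ and for $t\gg0$;
\item the number
\[
\mathcal{E}_0:=\int_\R\int_{\R^4}\Bigl(\min_\rho H^1_t(q,0,p,\rho)-\half|p|^2\Bigr)\,dx\,dt
\]
is positive.
\end{enumerate}
\end{prop}

We call a smooth map $\R^m\rightarrow\R^m\times\R$ a {\em convex graph} if its first component is a diffeomorphism and its image is the graph of a strongly convex function. This property is stable under $C^2$-small perturbations with support in a fixed compact set. A smooth function $U(t,\bq,\zeta)$, where $\zeta=(\xi,\eta)\in\R^2\times\R^N$, is {\em admissible} if it equals
\[
U_0:=\zeta\cdot\bq-\tfrac t2|\zeta|^2
\]
outside a compact set and $\zeta\mapsto(\nabla_\bq U,-\partial_tU)$ is a convex graph for every $(t,\bq)$. Such a function defines a Hamiltonian $H$ by
\[
\partial_tU+H_t(\bq,\nabla_\bq U)=0,
\]
and $H$ satisfies (i). It also satisfies (ii). Indeed, if $\zeta$ is defined by $\bp=\nabla_\bq U$, then Jacobi's theorem on complete solutions says that $\nabla_\zeta U$ and $\zeta$ are constant along the orbits, and for large $|t|$ these quantities are $\bq-t\bp$ and $\bp$.

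We may multiply $\beta$ by a small constant and divide $\sigma$ by the same constant. So we assume that $|\beta|\leq1$, and that $\beta$ is so $C^3$-small that the following holds. The map
\[
\Psi(\xi,\eta):=\bigl(\xi,\eta+\chi(|\eta|)\beta(\xi)\bigr)
\]
is a diffeomorphism, the function $\mathcal{B}:=\half|\Psi^{-1}|^2$ is strongly convex, and the functions
\[
U_s:=U_0+s\,\chi(|t|)\,\chi(|\bq|/3)\,\bigl(\Psi(\zeta)-\zeta\bigr)\cdot\bq,\qquad s\in[0,1],
\]
are admissible. Write $\Psi^{-1}(\zeta)=(\xi,\eta_0(\zeta))$. Then
\begin{equation}
\label{eta0}
\eta_0(\xi,\beta(\xi))=0,\qquad|\eta-\beta(\xi)|\leq2|\eta_0(\xi,\eta)| .
\end{equation}
Moreover, $\Psi$ is the identity outside a set $Z=\{|\xi|\leq R_0,\ |\eta|\leq2\}$, where $\beta=0$ for $|\xi|\geq R_0$.

We have $\nabla_qw=A\beta(\xi)$ and $\partial_tw=a\cdot\beta(\xi)$, where $A=(D_q\sigma)^T:\R^N\rightarrow\R^2$ and $a=\partial_t\sigma$. Let $\mathscr{A}$ be a closed ball about the origin which contains all these pairs $(A,a)$. For $(A,a)\in\mathscr{A}$, let $K_{A,a}$ be the largest convex function on $\R^2$ such that
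\begin{equation}
\label{env2}
a\cdot\beta(\xi)+K_{A,a}\bigl(\xi+A\beta(\xi)\bigr)\leq\half|\xi|^2\qquad\forall\xi\in\R^2 .
\end{equation}
These functions satisfy (\ref{unif}) with a common $R'$, and they include the functions $K_w(t,q,\cdot)$. The next lemma bounds the shadows of suitably sheared copies of a single convex function from below in terms of them.

\begin{lem}
\label{fibre}
There are numbers $\kappa>0$, $R\geq R'$ and a smooth map $b:\R^m\rightarrow\R^N$ with the following property. For every $\nu>0$ there is a strongly convex function $\mathcal{K}$ on $\R^m$ such that, for every $(A,a)\in\mathscr{A}$:
\begin{enumerate}
\item $b=0$, $\Psi=\id$ and $\mathcal{K}=\half|\zeta|^2$ for $|\zeta|\geq R$;
\item the map $\zeta\mapsto\bigl(\xi+Ab(\zeta),\,\eta,\ \mathcal{K}(\zeta)-\kappa\,a\cdot b(\zeta)\bigr)$ is a convex graph;
\item for every $\zeta$, setting $p=\xi+Ab(\zeta)$, we have
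\[
\mathcal{K}(\zeta)-\kappa\,a\cdot b(\zeta)\geq\mathcal{K}(p,\beta(p))+\kappa\bigl(K_{A,a}(p)-\half|p|^2\bigr)-\nu .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be large and $S:=M^{2/3}$. The constants in this proof do not depend on $M$. Set
\[
f:=\half|\xi|^2+M\bigl(|\eta_0|+|\eta_0|^2\bigr),\qquad g:=\half|\xi|^2+M\bigl(|\eta|+|\eta|^2\bigr),
\]
and let $\hat f$ be the convex envelope of $f$. Then $\hat f\geq\half|\xi|^2$, with equality for $\eta=\beta(\xi)$. We have $f=g$ outside $Z$ and $|f-g|\leq6M$ on $Z$. An affine function which supports $g$ at $(\xi_1,\eta_1)$ lies below $g$ by at least $\half|\xi-\xi_1|^2+M|\eta-\eta_1|^2$. So it lies below $f$ if $|\eta_1|\geq5$ or $|\xi_1|\geq R_0+4\sqrt M$. Hence
\begin{equation}
\label{box}
\hat f=g\qquad\mbox{outside }\{|\xi|\leq S/2,\ |\eta|\leq5\}.
\end{equation}
Define
\[
b(\xi,\eta):=\chi(|\xi|/S)\,\chi(|\eta|/7)\,\eta ,
\]
so that $b=\eta$ on $Z':=\{|\xi|\leq S,\ |\eta|\leq7\}$. We claim that
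\begin{equation}
\label{claim}
\hat f(\zeta)-a\cdot b(\zeta)\geq K_{A,a}(p)\qquad\mbox{if }p=\xi+Ab(\zeta)\mbox{ and }|p|\leq3S .
\end{equation}
Let $\lambda$ be an affine function which supports $K_{A,a}$ at $p$. Its slope is $O(S)$ by (\ref{unif}), so (\ref{env2}) gives
\begin{equation}
\label{aff}
\lambda(\xi'+A\eta')+a\cdot\eta'\leq\half|\xi'|^2+CS\,|\eta'-\beta(\xi')|\qquad\forall(\xi',\eta')\in\R^m .
\end{equation}
We take $M\geq2CS$. By (\ref{eta0}), the affine function on the left lies below $f$, and hence below $\hat f$. This proves (\ref{claim}) for $\zeta\in Z'$. If $\zeta\notin Z'$, then $|b(\zeta)-\beta(\xi)|\leq2|\eta|$, and (\ref{claim}) follows from (\ref{box}) and from (\ref{aff}) at the point $(\xi,b(\zeta))$.

Now let $\kappa:=1/(4M)$ and
\[
\mathcal{K}_0:=\max\{\kappa\hat f+c_2,\ \mathcal{B}\},
\]
where $c_2$ is so large that the first function is the larger one on $\{|\xi|\leq3S,\ |\eta|\leq15\}$. The function $\mathcal{K}_0$ is convex and equals $\half|\zeta|^2$ outside a compact set. It satisfies (iii) with $\nu=0$. For $|p|\leq3S$ this follows from (\ref{claim}), since $\mathcal{K}_0(p,\beta(p))=\frac\kappa2|p|^2+c_2$. For $|p|>3S$ we have $b(\zeta)=0$, $p=\xi$ and $K_{A,a}(p)=\half|p|^2$, and it suffices to notice that both $\hat f(\xi,\cdot)$ and $\mathcal{B}(\xi,\cdot)$ are minimal at $\beta(\xi)$.

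Let $\varrho_\tau$ be a radial mollifier supported in the ball of radius $\tau\leq\kappa$, and set
\[
\mathcal{K}:=\half|\zeta|^2+(1-\tau)\,\varrho_\tau*\bigl(\mathcal{K}_0-\half|\zeta|^2\bigr).
\]
Up to a constant this is $(1-\tau)\varrho_\tau*\mathcal{K}_0+\frac\tau2|\zeta|^2$, so it is strongly convex. It satisfies (i) with $R$ independent of $\tau$. It converges uniformly to $\mathcal{K}_0$ as $\tau\rightarrow0$, so (iii) holds for small $\tau$.

It remains to check (ii). Since $\partial_\xi b=O(1/S)$, the map $(\xi,\eta)\mapsto(p,\eta)$ is a diffeomorphism. We must show that $\mathcal{K}-\kappa\,a\cdot b$ has positive definite Hessian in the variables $(p,\eta)$. This is clear in the interior of $Z'$ and outside the support of $b$, because $b$ is linear there. Near the remaining points, (\ref{box}) gives
\[
\mathcal{K}=\tfrac{\kappa'}2|\xi|^2+g_1(\eta),\qquad\mbox{with }\kappa\leq\kappa'\leq2\kappa,\quad D^2g_1\geq\kappa M\,I .
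\]
By the implicit function theorem, $b$ is a smooth function of $(p/S,\eta,A,1/S)$, also at $1/S=0$. Hence $\partial_p^i\partial_\eta^jb=O(S^{-i})$. Since $|p|=O(S)$, the Hessian of
\[
\frac1{\kappa'}\bigl(\mathcal{K}-\kappa\,a\cdot b\bigr)=\half|p-Ab|^2-\frac\kappa{\kappa'}\,a\cdot b+\frac1{\kappa'}g_1(\eta)
\]
has $pp$-block $I+O(1/S)$, mixed block $O(1)$, and $\eta\eta$-block at least $(M/2-CS)I$. It is positive definite for large $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ton}]
Let $\kappa$, $R$, $b$ be as in Lemma \ref{fibre}, and let $I_0$ be a compact interval such that $\sigma(\kappa\tau,\cdot)=0$ for $\tau\notin I_0$. We shall choose small positive numbers $\nu$, $\mu$, $\alpha$, $\varepsilon$, in this order.

The number $\nu$ determines $\mathcal{K}$, and we set $\Delta:=\mathcal{K}-\mathcal{B}$. For small $\mu$, the function $\mathcal{B}+\theta\Delta$ is strongly convex for every $\theta\in[-\mu,1]$. Choose a smooth compactly supported function $\vartheta$ on $\R$ whose derivative $\theta$ satisfies
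\[
\theta=1\ \mbox{ on }I_0,\qquad-\mu\leq\theta\leq1,\qquad\int_{\R\setminus I_0}\theta^2\,d\tau\leq\mu .
\]
This is achieved by letting $\theta$ drop quickly outside $I_0$ and then stay slightly negative for a long time. Let $\chi_1,\chi_2:\R^m\rightarrow[0,1]$ be smooth functions such that $\chi_2=1$ on the unit ball, $\chi_1=1$ on the support of $\chi_2$, and $\chi_1=0$ outside the ball of radius $1+\alpha$. We define
\[
U:=U_1-\varepsilon\,\chi_1(\bq)\,\vartheta\Bigl(\frac t\varepsilon\Bigr)\,\Delta(\Psi(\zeta))+\varepsilon\,\chi_2(\bq)\,\sigma\Bigl(\frac{\kappa t}\varepsilon,\frac q\varepsilon\Bigr)\cdot b(\Psi(\zeta)).
\]
For small $\varepsilon$ the two new terms are supported in the region $|t|<1$, $|\bq|<3$. In this region we use $\Psi(\zeta)$ as parameter, and we call it $\zeta$ again. Then $U_1=\zeta\cdot\bq-t\mathcal{B}(\zeta)$ and
\begin{equation}
\label{graph}
\nabla_\bq U=(\xi+\chi_2Ab,\ \eta)+O(\varepsilon),\qquad-\partial_tU=\mathcal{B}+\chi_1\theta\Delta-\kappa\chi_2\,a\cdot b .
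\end{equation}
Here $\theta$ is evaluated at $\tau=t/\varepsilon$ and $(A,a)$ at $(\kappa\tau,q/\varepsilon)$. The error is $O(\varepsilon)$ in the $C^2$-norm with respect to $\zeta$, it is supported in $\{|\zeta|\leq R\}$, and it vanishes for $|\bq|<1$.

If $\tau\in I_0$ and $\chi_2\neq0$, then up to this error (\ref{graph}) is the map of Lemma \ref{fibre} (ii) for the pair $(\chi_2A,\chi_2a)$. Otherwise it is the graph of $\mathcal{B}+\chi_1\theta\Delta$. These maps belong to a compact family of convex graphs, so $U$ is admissible for small $\varepsilon$. The same argument applies while we scale first $\chi_2$ and then $\chi_1$ down to zero. Together with the path $U_s$, this gives a smooth path of admissible functions from $U_0$ to $U$, and hence a family $H^s$ which satisfies (i) and (ii).

We finally estimate the function
\[
e(t,q):=\int_{\R^2}\Bigl(\min_\rho H^1_t(q,0,p,\rho)-\half|p|^2\Bigr)\,dp .
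\]
The integrand is bounded independently of $\alpha$ and $\varepsilon$, and it vanishes for $|p|\geq R$. On $\{r=0\}$ we have $U_1=U_0$, so $\nabla_qU_1=\xi$ and $-\partial_tU_1=\half|\zeta|^2$ there. Therefore $e(t,q)=0$ unless $|q|\leq1+\alpha$ and $\tau$ lies in the support of $\vartheta$. In particular, the region $|q|\geq1$ contributes at least $-C'\alpha\varepsilon$ to $\mathcal{E}_0$, where $C'$ does not depend on $\alpha$ and $\varepsilon$.

Let $|q|<1$ and set $d:=\int\Delta(p,\beta(p))\,dp$. If $\tau\in I_0$, Lemma \ref{fibre} (iii) gives
\[
e(t,q)\geq d+\kappa\int_{\R^2}\Bigl(K_w\bigl(\kappa\tau,\tfrac q\varepsilon,p\bigr)-\half|p|^2\Bigr)\,dp-\pi R^2\nu .
\]
If $\tau\notin I_0$, then $H^1=\mathcal{B}+\theta\Delta$. The function $\Delta$ is Lipschitz, and $\mathcal{B}(p,\rho)\geq\half|p|^2+\frac18|\rho-\beta(p)|^2$ by (\ref{eta0}). Hence
\[
e(t,q)\geq\theta(\tau)\,d-C\theta(\tau)^2,
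\]
where $C$ does not depend on $\mu$, $\alpha$, $\varepsilon$. Since $\theta$ has zero integral, the terms with $d$ cancel when we integrate in $\tau$. By the periodicity of $K_w$ in $q$,
\[
\liminf_{\varepsilon\rightarrow0}\frac{\mathcal{E}_0}\varepsilon\geq\pi\bigl(\mathcal{G}(w)-\pi R^2|I_0|\,\nu-C\mu\bigr)-C'\alpha .
\]
The right-hand side is positive for a suitable choice of $\nu$, $\mu$ and $\alpha$, and this proves (iii).
\end{proof}

\section{Convex loops}
\label{4sec}

We first turn the Hamiltonians of Proposition \ref{ton} into half turns, using the classical equivalence between free motion and half a period of the harmonic oscillator.

\begin{lem}
\label{lens}
There is a smooth family of functions $f^s$, $s\in[0,1]$, supported in a fixed compact subset of $]0,\pi[\,\times\R^{2m}$, such that $f^0=0$, the Hamiltonian $\half|z|^2+f^s_t$ is strongly convex in $\bp$, its flow equals $-\id$ at time $\pi$, and
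\[
\int_0^\pi\!\!\int_{\R^4}\min_\rho\bigl(\half|\rho|^2+f^1_t(q,0,p,\rho)\bigr)\,dx\,dt=\mathcal{E}_0 .
\]
\end{lem}

\begin{proof}
We omit the index $s$. Let $T_\tau(\bq,\bp):=(\bq+\tau\bp,\bp)$ and $V_\tau:=H_\tau-\half|\bp|^2$. Let $\gamma_\tau$ be the flow of $V_\tau\circ T_\tau$ which is the identity for $\tau\ll0$. The path $T_\tau\circ\gamma_\tau$ is generated by $H$, so Proposition \ref{ton} (ii) says that $\gamma_\tau=\id$ for $\tau\gg0$. With $\tau=-\cot t$, the path
\[
e^{i(t-\pi/2)}\circ\gamma_\tau\circ e^{i\pi/2},\qquad0<t<\pi,
\]
goes from $\id$ to $-\id$. It is generated by $\half|z|^2+f_t$, where
\[
f_t(\bq,\bp):=\frac1{\sin^2t}\,V_\tau\circ T_\tau\circ e^{-i(t-\pi/2)}(\bq,\bp)=\frac1{\sin^2t}\,V_\tau\Bigl(\frac\bq{\sin t},\ \bp\sin t-\bq\cos t\Bigr).
\]
The Hessian of $\half|z|^2+f_t$ in $\bp$ is that of $H_\tau$ at the corresponding point. The integral identity follows by the change of variables $(t,q,p)\mapsto(\tau,\,q/\sin t,\,p\sin t-q\cos t)$.
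\end{proof}

Let $\Theta$ be an odd symplectic diffeomorphism of $\R^{2m}$. The flow of $\half|\Theta|^2$ is $E_t:=\Theta^{-1}\circ e^{it}\circ\Theta$, and $E_\pi=-\id$. For $f=f^s$ we define
\[
F[\Theta,f]_t:=\half|\Theta|^2+\bigl(\half|\cdot|^2+f_t\bigr)\circ E_t^{-1},\qquad0\leq t\leq\pi .
\]
This Hamiltonian generates the product of two half turns, so its flow is the identity at time $\pi$. It extends to a smooth $\pi$-periodic function of $t$, because $|E_t^{-1}|^2$ is $\pi$-periodic and $f_t$ vanishes near $0$ and $\pi$. A suitable choice of $\Theta$ now yields the second theorem of the Introduction.

\setcounter{thm}{1}

\begin{thm}[A loop with positive excess]
For some $N$ there is a smooth family $\{F^s\}_{s\in[0,1]}$ of convex loops on $\R^4\times\R^{2N}$, all equal to $|z|^2$ outside the same compact set, such that $F^0=|z|^2$ and $\mathcal{E}(F^1)>0$.
\end{thm}

\begin{proof}
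Consider first the linear map $D_a(\bq,\bp):=(e^a\bq,e^{-a}\bp)$, which is the time-$a$ map of the Hamiltonian $\bq\cdot\bp$. For $\Theta=D_a$ the maps $E_t$ are linear and act separately on $x$ and $y$, and
\[
F[D_a,f^s]_t\circ E_t=\half(1+e^{2a})|\bq|^2+\half(1+e^{-2a})|\bp|^2+f^s_t .
\]
By Lemma \ref{lens} and compactness, this function is strongly convex for all $s$ and $t$ when $a$ is large. Moreover,
\begin{equation}
\label{lin}
\begin{split}
&\int_0^\pi\!\!\int_{\R^4}\Bigl(\min_yF[D_a,f^1]_t(x,y)-F[D_a,0]_t(x,0)\Bigr)\,dx\,dt\\
&\qquad=\int_0^\pi\!\!\int_{\R^4}\min_{r,\rho}\Bigl(\half(1+e^{2a})|r|^2+\half(1+e^{-2a})|\rho|^2+f^1_t\Bigr)\,dx\,dt .
\end{split}
\end{equation}
The last integrand has fixed compact support and is bounded by $\max|f^1|$. As $a\rightarrow+\infty$ it converges to the integrand of Lemma \ref{lens}. So we can fix $a$ so large that (\ref{lin}) is positive too.

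We now cut $D_a$ off. For $s\in[0,a]$, let $\Theta_s$ be the time-$s$ map of the Hamiltonian
\[
\chi(\mu\log|z|)\,\bq\cdot\bp ,
\]
where $\mu>0$ is small. The map $\Theta_s$ is odd, has compact support and commutes with $(x,y)\mapsto(x,-y)$. For $R>0$, the rescaled map $R^{-1}\Theta_s(R\,\cdot)$ is the time-$s$ map of $\chi(\mu\log R+\mu\log|z|)\,\bq\cdot\bp$. On any fixed compact subset of $\R^{2m}\setminus\{0\}$, this map and its inverse are therefore $O(\mu)$-close in $C^2$ to $D_{s'}$ and $D_{s'}^{-1}$, where $s'=s\chi(\mu\log R)$, uniformly in $R$ and $s$. It follows that on the sphere $|z|=R$ the Hessian of $F[\Theta_s,0]_t$ is $O(\mu)$-close to that of $F[D_{s'},0]_t$. The latter functions form a compact family of positive definite quadratic forms, and $\Theta_s=D_s$ near the origin. Hence every $F[\Theta_s,0]$ is a convex loop when $\mu$ is small.

As $\mu\rightarrow0$, the map $\Theta_a$ coincides with $D_a$ on larger and larger balls. So $F[\Theta_a,f^s]$ equals $F[D_a,f^s]$ on an arbitrarily large ball, and it equals $F[\Theta_a,0]$ outside a compact set $W$ which does not depend on $\mu$. Thus it is a convex loop. Running first through $F[\Theta_s,0]$ and then through $F[\Theta_a,f^s]$, we obtain after a reparametrization a smooth family of convex loops from $|z|^2$ to $F^1:=F[\Theta_a,f^1]$.

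The convex function $F[\Theta_a,0]_t$ is even in $y$, so its minimum in $y$ is attained at $y=0$. The maps $\Theta_a$ and $E_t^{-1}$ restrict to volume preserving diffeomorphisms of $\R^4\times\{0\}$ which are linear isometries outside a ball. Hence $|\Theta_a|^2-|x|^2$ and $|E_t^{-1}|^2-|x|^2$ have zero integral on this subspace, and $F[\Theta_a,0]$ has zero excess. Therefore
\[
\mathcal{E}(F^1)=\int_0^\pi\!\!\int_{\R^4}\Bigl(\min_yF^1_t(x,y)-F[\Theta_a,0]_t(x,0)\Bigr)\,dx\,dt .
\]
This integrand, as well as the first integrand in (\ref{lin}), vanishes when $x$ is outside the projection of $W$. For the other values of $x$, the minimum of $F[D_a,f^1]_t(x,\cdot)$ is attained in a fixed compact set. For small $\mu$ it is then a local, and hence global, minimum of the convex function $F^1_t(x,\cdot)$. So $\mathcal{E}(F^1)$ equals the positive number (\ref{lin}).
\end{proof}

\section{Convex squeezing}
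\label{5sec}

The time variable of the loop will now become the argument of one more complex coordinate $z_0$. If $\mathcal{F}$ is a function of $(z_0,x,y)\in\C\times\R^4\times\R^{2N}$, we write $\mathcal{F}^\flat(z_0,x):=\min_y\mathcal{F}(z_0,x,y)$.

\begin{lem}
\label{susp}
There is $\lambda\geq2$ such that for every small $\delta>0$ there exists a compactly supported symplectic diffeomorphism $\Phi_\delta$ of $\C^{3+N}$ with the following properties, where $\mathcal{F}_\delta:=|\Phi_\delta^{-1}|^2$:
\begin{enumerate}
\item $\lambda^{-1}I\leq D^2\mathcal{F}_\delta\leq\lambda I$ everywhere;
\item $|\Phi_\delta(Z)-Z|\leq\lambda\sqrt\delta\,|Z|$ for every $Z\in\C^{3+N}$;
\item $\int_{\C^3}e^{-\delta\mathcal{F}_\delta^\flat}<(\pi/\delta)^3$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi^s_t$ be the flow of the loop $F^s$ of Theorem \ref{loop}, and set $\gamma^s_t:=\psi^s_t\circ e^{-2it}$. These maps are $\pi$-periodic in $t$, they are the identity outside a fixed ball, and $\gamma^0_t=\id$. The path $t\mapsto\gamma^s_t$ is generated by the compactly supported Hamiltonian
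\begin{equation}
\label{gen}
g^s_t:=F^s_t-|(\gamma^s_t)^{-1}|^2 .
\end{equation}
Let $a^s_t$ be the compactly supported Hamiltonian which generates $s\mapsto\gamma^s_t$. Differentiating the identities $d(g\circ\gamma)=-\Omega[\partial_t\gamma,d\gamma]$ and $d(a\circ\gamma)=-\Omega[\partial_s\gamma,d\gamma]$, and using the compactness of the supports, we find
\[
\partial_s(g\circ\gamma)-\partial_t(a\circ\gamma)=\Omega[\partial_s\gamma,\partial_t\gamma]=-da[\partial_t\gamma],
\]
that is,
\begin{equation}
\label{ban}
\partial_s(g^s_t\circ\gamma^s_t)=(\partial_ta^s_t)\circ\gamma^s_t .
\end{equation}

Write $z_0=\sqrt{\mathcal{I}}\,e^{2it}$ with $t\in\R/\pi\Z$, so that the symplectic form of the $z_0$-plane is $d\mathcal{I}\wedge dt$. Since $\mathcal{E}(F^s)$ is bounded and $\mathcal{E}(F^1)>0$, there is a smooth compactly supported function $\theta:\,]0,+\infty[\,\rightarrow[0,1]$ such that
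\begin{equation}
\label{theta}
\int_0^{+\infty}e^{-u}\,\mathcal{E}\bigl(F^{\theta(u)}\bigr)\,du>0 .
\end{equation}
Set $u:=\delta\mathcal{I}$, and let $\Phi_\delta$ be the time-one map of the compactly supported Hamiltonian
\[
G^s(u,t,z):=\theta(u)\,a_t^{s\theta(u)}(z)
\]
on $\C\times\C^m$, where $s$ plays the role of time. Hamilton's equations are
\[
\frac{du}{ds}=-\delta\,\partial_tG^s,\qquad\frac{dt}{ds}=\delta\,\partial_uG^s,\qquad\frac{dz}{ds}=X_{G^s(u,t,\cdot)}(z).
\]
Their solutions depend smoothly on $\delta$, also at $\delta=0$, and so does the increment $-\int_0^1\partial_tG^s\,ds$ of $\mathcal{I}$. For $\delta=0$ the variables $u$ and $t$ are constant, $z$ is mapped to $z'=\gamma_t^{\theta(u)}(z)$, and by (\ref{ban}) the increment of $\mathcal{I}$ is $-g_t^{\theta(u)}(z')$. Together with (\ref{gen}), this shows that
\[
\mathcal{F}_\delta(z_0,z)=|z_0|^2+|z|^2+\varphi_\delta(\sqrt\delta\,z_0,z),
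\]
where $\varphi_\delta$ is a smooth family of functions with fixed compact support and
\[
\varphi_0(\sqrt u\,e^{2it},z)=F_t^{\theta(u)}(z)-|z|^2 .
\]
So, up to an error $O(\sqrt\delta)$, the Hessian of $\mathcal{F}_\delta$ is block diagonal with blocks $2I$ and $D^2F_t^{\theta(u)}$. This proves (i). The map $\Phi_\delta$ moves points by $O(1)$, and on its support $\sqrt\delta\,|z_0|$ is bounded away from zero. This proves (ii).

Finally, $\mathcal{F}_\delta^\flat=|z_0|^2+|x|^2+\bar\varphi_\delta(\sqrt\delta\,z_0,x)$, where the functions $\bar\varphi_\delta:=\min_y(|y|^2+\varphi_\delta)$ have fixed compact support and converge uniformly to $\bar\varphi_0$. Hence
\[
\int_{\C^3}e^{-\delta\mathcal{F}_\delta^\flat}-\Bigl(\frac\pi\delta\Bigr)^3=\int e^{-u-\delta|x|^2}\,\frac{e^{-\delta\bar\varphi_\delta}-1}\delta\,du\,dt\,dx\ \longrightarrow\ -\int_0^{+\infty}e^{-u}\,\mathcal{E}\bigl(F^{\theta(u)}\bigr)\,du
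\]
as $\delta\rightarrow0$, and (iii) follows from (\ref{theta}).
\end{proof}

All three properties behave well under products, and this gives the main result.

\setcounter{thm}{0}

\begin{thm}[Convex squeezing]
There are an integer $N\geq 1$ and a number $\Lambda>1$ with the following property. For every $\epsilon>0$ there is $c>0$ such that, whenever $3\leq k\leq n-N$, there exists a smooth symplectic diffeomorphism $\phi$ of $\R^{2n}$ for which:
\begin{enumerate}
\item $\phi(B)$ is convex, and the principal curvatures of its boundary lie in $[\Lambda^{-1},\Lambda]$;
\item $|\phi(z)-z|\leq\epsilon|z|$ for every $z\in\R^{2n}$;
\item $\vol_{2k}\bigl(P\phi(B)\bigr)\leq e^{-c\min\{k,n-k\}}\,\omega_{2k}$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $\delta$ as in Lemma \ref{susp} with $\lambda\sqrt\delta\leq\epsilon$, and define $c'>0$ by
\[
\int_{\C^3}e^{-\delta\mathcal{F}_\delta^\flat}=e^{-c'}(\pi/\delta)^3 .
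\]
Let $j:=\min\{\lfloor k/3\rfloor,\lfloor(n-k)/N\rfloor\}\geq1$. After a unitary change of coordinates we can write
\[
\C^n=(\C^3\times\C^N)^j\times\C^{k-3j}\times\C^{n-k-Nj},
\]
in such a way that the image $V$ of $P$ is the sum of the $j$ factors $\C^3$ and of $\C^{k-3j}$. Let $\Phi$ be the product of $j$ copies of $\Phi_\delta$ and of the identity. Set $\mathcal{F}:=|\Phi^{-1}|^2$, and let $\mathcal{F}^\flat:V\rightarrow\R$ be its minimum along the fibers of $P$. Both functions split as sums over the factors. If $B_R$ denotes the ball of radius $R$, then $P\Phi(B_R)=\{\mathcal{F}^\flat<R^2\}$. Therefore
\[
\begin{split}
\int_0^{+\infty}\delta e^{-\delta E}\,\vol_{2k}\bigl(P\Phi(B_{\sqrt E})\bigr)\,dE&=\int_Ve^{-\delta\mathcal{F}^\flat}=e^{-c'j}\Bigl(\frac\pi\delta\Bigr)^k\\
&=e^{-c'j}\int_0^{+\infty}\delta e^{-\delta E}\,\omega_{2k}E^k\,dE .
\end{split}
\]
So there is $R>0$ such that $\vol_{2k}(P\Phi(B_R))\leq e^{-c'j}\omega_{2k}R^{2k}$. The symplectic diffeomorphism
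\[
\phi(z):=\Phi(Rz)/R
\]
satisfies (iii) with $c=c'/(2\max\{3,N\})$, and it satisfies (ii) by Lemma \ref{susp} (ii).

The function $|\phi^{-1}|^2$ has minimum $0$ and Hessian between $\lambda^{-1}I$ and $\lambda I$. Hence its sublevel $\phi(B)$ is convex, and on the boundary of $\phi(B)$ the norm of its gradient lies between $\sqrt{2/\lambda}$ and $\sqrt{2\lambda}$. This gives (i) with $\Lambda=\lambda\sqrt{2\lambda}$.
\end{proof}

We end with a comment on the cases which are left open. The three complex dimensions of our basic shadow come from the time variable and from the two degrees of freedom of Proposition \ref{sub}. To reach $k=2$ by the same method, one would need that proposition with a single degree of freedom. The quantity $\mathcal{G}$ is a time-dependent analogue of a deficit of symplectic volume for Finsler metrics, and the two-dimensional minimality theorems of \cite{bi02,iva11} indicate that it cannot be positive in that case. So $k=2$ seems to require a different idea. The codimension $N$ is the number of subsolutions which are retained in the last step of the proof of Proposition \ref{sub}. We do not know whether (\ref{middle}) can fail for a convex symplectic ball when $k=n-1$.

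\end{document}
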